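\documentclass[11pt,twoside]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\curl}{\nabla\times}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Per}{Per}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Hh}{\mathbb{H}}
\newcommand{\Tclass}{\mathcal{T}}
\newcommand{\Sclass}{\mathcal{S}}
\newcommand{\Wspace}{\mathcal{W}}
\newcommand{\Fset}{\mathcal{F}}
\newcommand{\Dual}{\mathfrak{D}}
\newcommand{\Dsp}{\mathcal{D}^{1,3/2}(\Hh^2)}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}

\title{Critical curl extremals and a quadratic Hardy operator}
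\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 35J92; Secondary 35A23, 26D15, 46E35}
\keywords{Sobolev--curl inequality, hyperbolic plane, Hardy operator,
power method, uniqueness of extremals}

\begin{document}

\begin{abstract}
Mederski recently classified the toroidal and poloidal extremals of the
conformally invariant Sobolev--curl quotient on $\R^3$ and showed that an
inverse iteration converges to them. His proof uses an attainment theorem
for vector fields, a symmetry and decay theorem for the hyperbolic
$p$-Laplacian, and a shooting classification. We prove the whole theorem
without these results. On radial profiles, the toroidal and the poloidal
step of the iteration are the same quadratic Hardy operator. Its square has
only one positive fixed point: iterating the product of two such points
gives a third that is comparable with both, and a Pohozaev identity forces
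comparable fixed points to agree. Existence, minimality and convergence
follow together, and the isoperimetric inequality deals with nonradial
competitors.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:introduction}

The curl determines a vector field only up to a curl-free summand. A Sobolev
inequality for the curl must therefore estimate the distance from the field
to the curl-free ones. Such an inequality was proved by Mederski and Szulkin
\cite{MS21} for curls in $L^2$. We are concerned with the conformally
invariant version studied by Frank and Loss \cite{FLopt,FLzero}.

A field $u\in L^3(\R^3;\R^3)$ has \emph{finite energy} if
$\curl u\in L^{3/2}$. Let $\Wspace$ be the closed subspace of curl-free
fields in $L^3$, and let $\Gamma(u)$ be the element of least norm in
$u+\Wspace$. For finite-energy fields with nonzero curl put
\[
 Q(u):=\left(\frac{\|\curl u\|_{L^{3/2}}}{\|\Gamma(u)\|_{L^3}}\right)^{3/2},
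 \qquad S:=\inf Q .
\]
In cylindrical coordinates $(\rho,\theta,z)$, the finite-energy fields
$a(\rho,z)e_\theta$ form the \emph{toroidal} class $\Tclass$, and the
finite-energy fields $b(\rho,z)e_\rho+c(\rho,z)e_3$ form the
\emph{poloidal} class $\Sclass$. The infima of $Q$ over these classes are
denoted by $S^{\Tclass}$ and $S^{\Sclass}$.

Frank and Loss showed that $S$ is attained \cite{FLopt} and asked for its
value and its optimizers \cite[Section~9]{FLzero}. Attainment of
$S^{\Tclass}$ and $S^{\Sclass}$ is due to Mederski and Szulkin \cite{MS25}.
Mederski \cite[Theorem~1.1]{M} then proved that these two constants are
equal, found all their extremals, and obtained the extremals as limits of an
iteration. The purpose of this paper is a short, self-contained proof of
that theorem.

\subsection{Duality and the hyperbolic reduction}

We recall the objects in terms of which the theorem is stated. The
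Euler--Lagrange equation of $Q$ is
\begin{equation}\label{eq:PDE}
 \curl\Dual(u)=|u|u,
 \qquad\text{where }\Dual(u):=|\curl u|^{-1/2}\curl u .
\end{equation}
For $u\in L^3$, the field $I(u)\in L^3$ is defined by
\begin{equation}\label{eq:I}
 \curl I(u)=|\Gamma(u)|\Gamma(u),\qquad \Gamma(I(u))=I(u).
\end{equation}
In particular $\Dual(I(u))=\Gamma(u)$. The maps
\[
 (T_{\lambda,z_0}u)(x):=\lambda u\bigl(\lambda(x-z_0e_3)\bigr),
 \qquad\lambda>0,\ z_0\in\R,
\]
preserve $\|u\|_{L^3}$, $\|\curl u\|_{L^{3/2}}$ and both classes, and they
commute with $\Gamma$, $\Dual$ and $I$.

Let $\Hh^2$ be the half-plane $\{(\rho,z):\rho>0\}$ with the metric
$g=\rho^{-2}(\dd\rho^2+\dd z^2)$, and let $O:=(1,0)$. A function $\psi$ on
$\Hh^2$ defines the field $A(\psi):=\rho^{-1}\psi e_\theta$. Applying
$T_{\lambda,z_0}$ to this field amounts to composing $\psi$ with the isometry
$(\rho,z)\mapsto(\lambda\rho,\lambda(z-z_0))$, which takes $(1/\lambda,z_0)$
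to $O$. With $\Dsp$ denoting the completion of $\mathcal C_c^\infty(\Hh^2)$
in the $L^{3/2}$ norm of the gradient, set
\[
 \Lambda_{\Hh^2}:=\inf_{0\ne\psi\in\Dsp}
 \frac{\int_{\Hh^2}|\nabla_g\psi|_g^{3/2}\dd V_g}
      {\bigl(\int_{\Hh^2}|\psi|^3\dd V_g\bigr)^{1/2}} .
\]
The associated equation for positive functions is
\begin{equation}\label{eq:H-PDE}
 -\diver_g\bigl(|\nabla_g\psi|_g^{-1/2}\nabla_g\psi\bigr)=\psi^2 .
\end{equation}

\subsection{Main result}

\begin{theorem}[Mederski {\cite[Theorem~1.1]{M}}]\label{thm:main}
Exactly one positive minimizer $\psi_*$ for $\Lambda_{\Hh^2}$ is radial about
$O$ and solves \eqref{eq:H-PDE}. With $A_*:=A(\psi_*)$ and
$U_*:=\Dual(A_*)$, the following statements hold.
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=*]
\item $0<S\le S^{\Tclass}=S^{\Sclass}=\sqrt{2\pi}\,\Lambda_{\Hh^2}$.
\item Both $A_*\in\Tclass$ and $U_*\in\Sclass$ solve \eqref{eq:PDE}, and
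$\Dual(U_*)=A_*$. The extremals of $S^{\Tclass}$ are exactly the fields
$cT_{\lambda,z_0}A_*$, and those of $S^{\Sclass}$ are exactly the fields
$cT_{\lambda,z_0}U_*+w$. Here $c\ne0$, $\lambda>0$, $z_0\in\R$ and
$w\in\Sclass\cap\Wspace$.
\item Suppose that $0\ne\psi\in\Dsp$ is radial about $(1/\lambda,z_0)$ and
that $\sigma\psi\ge0$ with $\sigma\in\{1,-1\}$. Put $u_n:=I^n(A(\psi))$ and
$v_n:=u_n/\|u_n\|_{L^3}$. Then the sequence $Q(u_n)$ is nonincreasing with
limit $S^{\Tclass}$. Moreover
\[
 v_{2k}\to\sigma\frac{T_{\lambda,z_0}A_*}{\|A_*\|_{L^3}},
 \qquad
 v_{2k+1}\to\sigma\frac{T_{\lambda,z_0}U_*}{\|U_*\|_{L^3}}
 \qquad\text{in }L^3,
\]
and the curls converge in $L^{3/2}$ to the curls of these limits.
\end{enumerate}
\end{theorem}

The proof in \cite{M}, which is the only earlier one we know, depends on
three substantial sources. These are the attainment theorems of \cite{MS25},
the existence, symmetry, decay and compactness results of Dutta and Sandeep
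\cite{DS}, and the classification of radial solutions by Kawano, Yanagida
and Yotsutani \cite{KYY}. We use none of them, and we quote no lemma from
\cite{M}. Beyond basic real analysis we need the
Hardy--Littlewood--Sobolev inequality, the coarea formula and the
isoperimetric inequality in $\Hh^2$.

Two observations make this possible. The first is that, on radial profiles,
both steps $\Tclass\to\Sclass$ and $\Sclass\to\Tclass$ of the iteration are
given by one operator,
\[
 Kf(t)=\int_0^{\hat t}f(s)^2\sinh s\dd s,
 \qquad\text{where }\sinh t\,\sinh\hat t=1 .
\]
Its kernel is symmetric, and H\"older's inequality shows that every
normalized orbit accumulates at a point of period at most two. The second
observation is that this fact also yields uniqueness. Given two such points,
we start the iteration at their \emph{product}. A limit point then has a
monotone ratio with each of them, and a Pohozaev identity makes both ratios
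constant.

Several ingredients are borrowed, although we prove them here. The hyperbolic
reduction, the map $I$, its descent property and the quadrature formula for
$I^2$, which is our $K^2$, come from \cite{M}. A M\"obius map inducing
$t\mapsto\hat t$ appears in \cite[Section~5.2]{M}, where it serves to exclude
Dirac zero modes. Lemma~\ref{lem:orbits} is the nonlinear power method, as in
Boyd \cite{Boyd} and Ercole \cite{Ercole}. The preservation of monotone
ratios is a basic fact of total positivity \cite{Karlin}. Our Pohozaev
function is of the type used in \cite{KYY}, and the sign change of its
derivative is the one computed in \cite[Theorem~3.2]{M}. Combining such an
identity with the ratio of two solutions is an established route to
uniqueness; see for instance \cite{SW}. The work in that method lies in
controlling the ratio, and the product construction, for which we know no
earlier reference, removes this step. Finally,
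Proposition~\ref{prop:sharp} follows the level-set method of Talenti
\cite{Talenti}, and its equality case is a simple instance of the rigidity
found by Brothers and Ziemer \cite{BZ}; see also \cite{FV,NV}.

\subsection{Notation and organization}

We write $\|\cdot\|_{L^p}$ for norms on $\R^3$, and $\|\cdot\|_p$ for norms
on $\Hh^2$ with respect to $\mu:=V_g/2\pi$. Let $(t,\omega)$ be geodesic
polar coordinates about $O$, so that $g=\dd t^2+\sinh^2t\dd\omega^2$.
Functions radial about $O$ are identified with functions of
$t\in(0,\infty)$, and for them $\dd\mu=\sinh t\dd t$.

Section~\ref{sec:framework} collects the properties of $\Gamma$ and $I$.
Section~\ref{sec:hyperbolic} solves the scalar problem and contains the main
argument. Section~\ref{sec:reduction} translates between functions and
fields, and Section~\ref{sec:proof} completes the proof.

\section{Variational framework}\label{sec:framework}

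If $F\in L^{3/2}(\R^3;\R^3)$ is divergence-free, its Biot--Savart integral
\[
 v(x)=\frac1{4\pi}\int_{\R^3}F(y)\times\frac{x-y}{|x-y|^3}\dd y
\]
satisfies
\begin{equation}\label{eq:BS}
 \curl v=F,\qquad \|v\|_{L^3}\le C\|F\|_{L^{3/2}} .
\end{equation}
The bound is the Hardy--Littlewood--Sobolev inequality
\cite[Theorem~4.3]{LL}. Taking $F=\curl u$ gives
$\|\Gamma(u)\|_{L^3}\le C\|\curl u\|_{L^{3/2}}$, so $S>0$.

For finite-energy fields $u$ and $v$ we have
\begin{equation}\label{eq:parts}
 \int_{\R^3}u\cdot\curl v\dd x=\int_{\R^3}v\cdot\curl u\dd x .
\end{equation}
To see this, cut $u$ off at radius $R$ and mollify. The derivative of the
cutoff adds to the curl a term whose $L^{3/2}$ norm is at most
$C\|u\|_{L^3(\{|x|>R\})}\to0$.

By convexity, a field $u\in L^3$ equals $\Gamma(u)$ if and only if
$\int|u|u\cdot w\dd x=0$ for all $w\in\Wspace$. Hence
\begin{equation}\label{eq:gauge}
 \Gamma(u)=u\quad\Longleftrightarrow\quad\diver(|u|u)=0 .
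\end{equation}
For the forward implication, test with gradients. For the converse, write
$|u|u$ as a curl by \eqref{eq:BS} and apply \eqref{eq:parts}. It follows from
\eqref{eq:BS} and \eqref{eq:gauge} that \eqref{eq:I} has a solution $I(u)$.
It is unique because two solutions differ by an element of $\Wspace$, and
therefore $I(cu)=c|c|I(u)$ for $c\in\R$.

The next lemma is part of \cite[Lemma~6.1]{M}, and we give the same argument.

\begin{lemma}[Descent]\label{lem:descent}
If $u$ has finite energy and nonzero curl, then so does $I(u)$, and
$Q(I(u))\le Q(u)$. Furthermore $I(\Tclass)\subset\Sclass$ and
$I(\Sclass)\subset\Tclass$.
\end{lemma}

\begin{proof}
For the first assertion we may assume that $u=\Gamma(u)$. Then $v:=I(u)$ has
curl $|u|u\ne0$, and \eqref{eq:parts} gives
\[
 \|u\|_{L^3}\|\curl v\|_{L^{3/2}}
 =\int_{\R^3}u\cdot\curl v\dd x
 =\int_{\R^3}v\cdot\curl u\dd x
 \le\|v\|_{L^3}\|\curl u\|_{L^{3/2}} .
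\]
This says that $Q(v)\le Q(u)$.

Let $R$ run through the orthogonal matrices fixing $e_3$, and put
$R_*u:=Ru(R^{-1}\,\cdot)$. Poloidal fields are characterized by $R_*u=u$ for
all $R$, and toroidal fields by $R_*u=(\det R)u$ for all $R$. From
$\curl R_*u=(\det R)R_*\curl u$ and uniqueness in \eqref{eq:I} we get
$I(R_*u)=(\det R)R_*I(u)$. Since $I$ is odd, it exchanges the two conditions.
\end{proof}

\section{The hyperbolic problem}\label{sec:hyperbolic}

\subsection{The quadratic Hardy operator}

The relation $\sinh t\,\sinh\hat t=1$, or equivalently
$\cosh\hat t=\coth t$, defines a decreasing involution $t\mapsto\hat t$ of
$(0,\infty)$. It transforms $\dd\mu$ into $\sinh^{-2}t\dd t$. For a
nonnegative radial function $f\in L^3(\mu)$ put
\[
 J_f(t):=\int_0^tf^2\dd\mu,\qquad Kf(t):=J_f(\hat t\,).
\]
Both functions are locally absolutely continuous, and
\begin{equation}\label{eq:K-basic}
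 J_f'(t)=f(t)^2\sinh t,\qquad
 (Kf)'(t)=-\frac{f(\hat t\,)^2}{\sinh^2t},\qquad
 \|Kf\|_3^3=\int_0^\infty\frac{J_f^3}{\sinh^2t}\dd t .
\end{equation}
The interval $(0,\hat t\,)$ has measure $\coth t-1=\e^{-t}/\sinh t$, so
H\"older's inequality gives
\begin{equation}\label{eq:envelope}
 Kf\le\|f\|_3^2\,m,\qquad |Kf-Kh|\le\|f^2-h^2\|_{3/2}\,m,
 \qquad m(t):=\Bigl(\frac{\e^{-t}}{\sinh t}\Bigr)^{1/3}.
\end{equation}
Here $m^3\sinh t=\e^{-t}$ and $m^2\sinh t\le\e^{-t/3}$. Thus $\|m\|_3=1$,
$m\in L^2(\mu)$, and $K$ is continuous in $L^3(\mu)$. The condition
$s<\hat t$ is symmetric in $s$ and $t$, so Fubini's theorem gives
\begin{equation}\label{eq:symmetry}
 \int h^2\,Kf\dd\mu=\int f^2\,Kh\dd\mu .
\end{equation}

Let $\Fset$ be the set of nonnegative radial $f$ with $\|f\|_3=1$. For such
$f$ the function $Kf$ is positive near $t=0$. Hence
\[
 \Phi f:=Kf/\|Kf\|_3
\]
defines a continuous map of $\Fset$ into itself.

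\begin{lemma}[Limit points of orbits]\label{lem:orbits}
Let $f\in\Fset$. Then $\|Kf\|_3\le\|K\Phi f\|_3$, with equality only if
$\Phi^2f=f$. The sequence $(\Phi^nf)$ is relatively compact in $\Fset$, and
all its limit points are fixed by $\Phi^2$.
\end{lemma}

\begin{proof}
By \eqref{eq:symmetry},
\[
 \|Kf\|_3=\int(\Phi f)^2Kf\dd\mu=\int f^2K\Phi f\dd\mu
 =\|K\Phi f\|_3\int f^2\,\Phi^2f\dd\mu .
\]
By H\"older's inequality the last integral is at most $1$, with equality only
if $\Phi^2f=f$. Consequently $\|K\Phi^nf\|_3$ is nondecreasing, with a limit
$\ell\in(0,1]$.

The functions in $K(\Fset)$ are nonincreasing and bounded by $m$. By Helly's
selection theorem and dominated convergence, $K(\Fset)$ is relatively compact
in $L^3(\mu)$. Since $\ell>0$, so is the orbit. A limit point $\phi$ satisfies
$\|K\phi\|_3=\ell=\|K\Phi\phi\|_3$ by continuity, and hence
$\Phi^2\phi=\phi$.
\end{proof}

\subsection{Uniqueness and convergence}

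\begin{lemma}[Pohozaev identity]\label{lem:Pohozaev}
Every fixed point $f\in\Fset$ of $\Phi^2$ is continuous, positive,
nonincreasing and bounded, and
\begin{equation}\label{eq:Pohozaev}
 \int(3\e^{-2t}-1)f^3\dd\mu=0 .
\end{equation}
\end{lemma}

\begin{proof}
As $K^2$ is homogeneous of degree four, we may replace $f$ by a positive
multiple satisfying $f=K^2f$, that is,
$f(t)=\int_0^{\hat t}(Kf)^2\dd\mu$. By \eqref{eq:envelope}, both $Kf$ and $f$
lie in $L^2(\mu)$. Since $Kf>0$ near $0$, the function $f$ has the four
stated properties, and $J:=J_f$ is bounded. By \eqref{eq:K-basic},
\[
 f'=-\frac{J^2}{\sinh^2t},\qquad J'=f^2\sinh t,\qquad J(0)=f(\infty)=0 .
\]
Thus $J=O(t^2)$ as $t\to0$ and $f=O(\e^{-2t})$ as $t\to\infty$. It follows
that
\[
 P:=\frac{\e^{-t}}{\sinh t}\,J^3+\e^{-t}\sinh^2t\,f^3-fJ
\]
tends to zero at both ends of $(0,\infty)$. We differentiate, using
$(\e^{-t}/\sinh t)'=-\sinh^{-2}t$. The terms $\pm3\e^{-t}f^2J^2$ cancel, and
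so do the terms $\pm J^3/\sinh^2t$. What remains is
\[
 P'=\bigl((\e^{-t}\sinh^2t)'-\sinh t\bigr)f^3
   =\tfrac12(3\e^{-2t}-1)f^3\sinh t .
\]
Integration gives \eqref{eq:Pohozaev}.
\end{proof}

\begin{theorem}\label{thm:radial}
There are $f_*\in\Fset$ and $\kappa>0$ such that $Kf_*=\kappa f_*$ and, for
every $f\in\Fset$,
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=9mm]
\item $\Phi^nf\to f_*$ in $L^3(\mu)$;
\item $\|Kf\|_3\le\kappa$, with equality only if $f=f_*$.
\end{enumerate}
\end{theorem}

\begin{proof}
For positive radial $h,f\in L^3(\mu)$ write $h\preceq f$ if $h/f$ is
nonincreasing. In that case $J_h(t)/J_f(t)$ is nonincreasing too, because it
is the mean of $(h/f)^2$ over $(0,t)$ with respect to $f^2\dd\mu$. Replacing
$t$ by $\hat t$ gives $Kf\preceq Kh$. So $K$ reverses the relation
$\preceq$, and $\Phi^2$ preserves it.

By Lemma~\ref{lem:orbits}, $\Phi^2$ has a fixed point. Let $f_1$ and $f_2$ be
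any two. They are positive, bounded and nonincreasing, so
\[
 h:=f_1f_2/\|f_1f_2\|_3\in\Fset
 \qquad\text{satisfies}\qquad h\preceq f_1,\quad h\preceq f_2 .
\]
Hence $\Phi^{2n}h\preceq f_i$ for all $n$ and $i=1,2$. By
Lemma~\ref{lem:orbits}, a subsequence of $(\Phi^{2n}h)$ converges almost
everywhere to a fixed point $\phi$ of $\Phi^2$. Since $\phi$ and $f_i$ are
continuous, $\phi\preceq f_i$.

The weight $3\e^{-2t}-1$ is positive before $t_0:=\frac12\log3$ and negative
after it. With $c_i:=\phi(t_0)/f_i(t_0)$ we therefore have
\[
 (3\e^{-2t}-1)(\phi^3-c_i^3f_i^3)\ge0\qquad\text{on }(0,\infty).
\]
By \eqref{eq:Pohozaev} this function has integral zero. Thus $\phi=c_if_i$,
and the normalization gives $f_1=\phi=f_2$.

So $\Phi^2$ has exactly one fixed point $f_*$, and Lemma~\ref{lem:orbits}
yields (i). The function $\Phi f_*$ is also fixed by $\Phi^2$, so it equals
$f_*$. This means $Kf_*=\kappa f_*$ with $\kappa:=\|Kf_*\|_3$. Finally,
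$\|Kf\|_3\le\|K\Phi f\|_3\le\lim_n\|K\Phi^nf\|_3=\kappa$. Equality forces
$\Phi^2f=f$, that is, $f=f_*$.
\end{proof}

From now on $\psi_*:=f_*/\kappa$ and $J_*:=J_{\psi_*}$. Then
\begin{equation}\label{eq:profile}
 K\psi_*=\psi_*,\qquad -\psi_*'=\frac{J_*^2}{\sinh^2t}>0,\qquad
 \|\nabla_g\psi_*\|_{3/2}^{3/2}=\|\psi_*\|_3^3=\kappa^{-3}
\end{equation}
by \eqref{eq:K-basic}. By the bounds in the proof of
Lemma~\ref{lem:Pohozaev}, $\psi_*$ is a Lipschitz
$\mathcal C^1$-diffeomorphism of $(0,\infty)$ onto $(0,a_*)$, where
$a_*:=\psi_*(0)<\infty$. The compactly supported Lipschitz functions
$(\psi_*-\eps)_+$ approximate $\psi_*$ in $L^3$ and in the gradient norm, so
$\psi_*\in\Dsp$. Since $J_*(0)=0$, for $\zeta\in\mathcal C_c^\infty(\Hh^2)$
we have
\[
 \int_{\Hh^2}\frac{\langle\nabla_g\psi_*,\nabla_g\zeta\rangle_g}
                  {|\nabla_g\psi_*|_g^{1/2}}\dd V_g
 =-\int_0^{2\pi}\!\!\int_0^\infty J_*\,\partial_t\zeta\dd t\dd\omega
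 =\int_{\Hh^2}\psi_*^2\zeta\dd V_g .
\]
Thus $\psi_*$ solves \eqref{eq:H-PDE}. By homogeneity, no other positive
multiple of $\psi_*$ does.

\subsection{The sharp inequality}

Let $X$ be the space of functions $\psi\in L^3(\Hh^2)$ with weak gradient in
$L^{3/2}(\Hh^2)$. We use two classical facts about the hyperbolic perimeter.
The first is the isoperimetric inequality \cite{Osserman,BDS}: a measurable
set with the area $2\pi(\cosh r-1)$ of a disc of radius $r$ has perimeter at
least $2\pi\sinh r$. The second is the coarea formula
\[
 \int_{\{\phi>0\}}\gamma(\phi)|\nabla_g\phi|_g\dd V_g
 =\int_0^\infty\gamma(s)\Per\{\phi>s\}\dd s
\]
for $\phi\in W^{1,1}_{\mathrm{loc}}(\Hh^2)$ and Borel functions $\gamma\ge0$.
It is the Euclidean formula \cite[Theorem~3.40]{AFP} with the weight
$\rho^{-1}$.

\begin{proposition}\label{prop:sharp}
Every $\psi\in X$ satisfies $\|\psi\|_3\le\kappa\|\nabla_g\psi\|_{3/2}$.
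Equality holds if and only if $\psi=c\,\psi_*(\dist_g(\cdot,O'))$ for some
$c\in\R$ and $O'\in\Hh^2$.
\end{proposition}

\begin{proof}
\emph{Step 1: the inequality.}
Let $\psi\ne0$ and $\phi:=|\psi|$. For $s>0$ define $r(s)\ge0$ by
$\mu\{\phi>s\}=\cosh r(s)-1$. Let $f$ be the radial function with
$\{f>s\}=(0,r(s))$ for all $s>0$; it is equimeasurable with $\phi$. Put
\[
 \gamma(s):=\frac{J_f(r(s))}{\sinh r(s)}
 \quad\text{if $s>0$, $r(s)>0$ and $\mu\{\phi=s\}=0$,}
\]
and $\gamma(s):=0$ otherwise. If $f(t)=s>0$, then $r(s)\le t$ and $f=s$ on
$(r(s),t]$. So $r(f(t))=t$ whenever $\gamma(f(t))\ne0$, which shows that
$\gamma(f)\le J_f/\sinh t$. By \eqref{eq:K-basic} and
Theorem~\ref{thm:radial}(ii),
\begin{equation}\label{eq:gamma}
 \|\gamma(\phi)\|_3=\|\gamma(f)\|_3\le\|Kf\|_3\le\kappa\|\phi\|_3^2 .
\end{equation}
For all but countably many $s>0$, the isoperimetric inequality gives
\[
 \int_{\{\phi>s\}}\phi^2\dd\mu=J_f(r(s))
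 \le\frac{\gamma(s)}{2\pi}\Per\{\phi>s\}.
\]
We integrate in $s$ and apply the coarea formula and H\"older's inequality:
\begin{equation}\label{eq:chain}
 \|\phi\|_3^3\le\int_{\Hh^2}\gamma(\phi)|\nabla_g\phi|_g\dd\mu
 \le\|\gamma(\phi)\|_3\|\nabla_g\phi\|_{3/2}.
\end{equation}
Together with \eqref{eq:gamma}, this proves the inequality.

\emph{Step 2: the equality case.}
The listed functions give equality by \eqref{eq:profile}. Conversely, if
$\psi\ne0$ gives equality, then equality holds throughout \eqref{eq:gamma}
and \eqref{eq:chain}. By Theorem~\ref{thm:radial}(ii) we may multiply $\psi$
by a constant so that $f=\psi_*$. Then $\phi<a_*$ almost everywhere. On
$(0,a_*)$ the function $r$ is the inverse of $\psi_*$, so that
$\gamma^2=1/|r'|$ by \eqref{eq:profile}. Equality in H\"older's inequality
makes $|\nabla_g\phi|_g$ a constant multiple of $\gamma(\phi)^2$. Both have
$L^{3/2}$ norm $\kappa^{-2}$, hence
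\[
 |\nabla_g\phi|_g=\gamma(\phi)^2\qquad\text{almost everywhere.}
\]

Set $\tau:=r(\phi)$, with $\tau:=\infty$ where $\phi=0$. The truncation
$\tau_n:=\min\{n,\max\{\tau,1/n\}\}$ is a Lipschitz, piecewise $\mathcal C^1$
function of $\phi$, and the chain rule gives $|\nabla_g\tau_n|_g\le1$. So
each $\tau_n$ agrees almost everywhere with a $1$-Lipschitz function. The
same is true of the limit $\tau$, since it is finite on a set of positive
measure.

With this representative, $\phi=\psi_*(\tau)$ is positive and Lipschitz.
Being in $L^3$, it tends to zero at infinity, so it attains its supremum
$a_*$ at some point $O'$. Then $\tau(O')=0$, whence
$\tau\le\dist_g(\cdot,O')$ and
\[
 \phi\ge\psi_*(\dist_g(\cdot,O')).
\]
The two sides have the same $L^3$ norm, so they are equal. Finally,
$\psi/\phi\in W^{1,1}_{\mathrm{loc}}(\Hh^2)$ takes only the values $\pm1$ and
is therefore constant.
\end{proof}

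The inequality, applied on $\mathcal C_c^\infty(\Hh^2)$, shows that
$\Dsp\subset X$. Since $\psi_*\in\Dsp$ and $V_g=2\pi\mu$, we obtain
\begin{equation}\label{eq:Lambda}
 \Lambda_{\Hh^2}=\sqrt{2\pi}\,\kappa^{-3/2}.
\end{equation}
The positive minimizers radial about $O$ are the positive multiples of
$\psi_*$. This proves the first sentence of Theorem~\ref{thm:main}.

\section{Reduction of toroidal and poloidal fields}\label{sec:reduction}

Let $\Sigma$ be the union of the axis $\{\rho=0\}$ and the circle
$\{\rho=1,\ z=0\}$. On $\R^3\setminus\Sigma$ we use the coordinates
$(t,\omega,\theta)$. The Euclidean metric is $\rho^2(g+\dd\theta^2)$, so
\begin{equation}\label{eq:frame}
 \nabla t=\frac{e_t}{\rho},\qquad
 \nabla\omega=\frac{e_\omega}{\rho\sinh t},\qquad
 \nabla\theta=\frac{e_\theta}{\rho},\qquad
 \dd x=\rho^3\dd V_g\dd\theta,
\end{equation}
where $(e_t,e_\omega,e_\theta)$ is an orthonormal frame. We choose the
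direction of $\omega$ so that the frame is positively oriented. Note that
$A(\psi)=\psi\nabla\theta$. For radial $f$ we define the poloidal counterpart
\[
 U(f):=f(\hat t\,)\nabla\omega .
\]
By \eqref{eq:frame} and the substitution $t\mapsto\hat t$,
\begin{equation}\label{eq:isometry}
 \|A(\psi)\|_{L^3}^3=4\pi^2\|\psi\|_3^3,\qquad
 \|U(f)\|_{L^3}^3=4\pi^2\|f\|_3^3 .
\end{equation}

Curls may be computed away from $\Sigma$: if $u\in L^3$, $F\in L^{3/2}$ and
$\curl u=F$ in $\R^3\setminus\Sigma$, then $\curl u=F$ in $\R^3$. Indeed,
multiply a test field by a cutoff $\chi_\eps$ which vanishes within distance
$\eps$ of $\Sigma$, equals $1$ beyond distance $2\eps$, and satisfies
$|\nabla\chi_\eps|\le C/\eps$. On bounded sets
$\|\nabla\chi_\eps\|_{L^{3/2}}=O(\eps^{1/3})$, so the error term tends to
zero by H\"older's inequality.

\begin{proposition}\label{prop:reduction}
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=9mm]
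\item The map $A$ is a bijection of $X$ onto $\Tclass$, and
\[
 Q(A(\psi))=2\pi\bigl(\|\nabla_g\psi\|_{3/2}/\|\psi\|_3\bigr)^{3/2}
 \qquad\text{for }\psi\ne0 .
\]
\item If $f\in L^3(\mu)$ is radial and nonnegative, then
\begin{equation}\label{eq:curls}
 \curl U(Kf)=|A(f)|A(f),\qquad \curl A(Kf)=|U(f)|U(f).
\end{equation}
The fields $A(f)$ and $U(f)$ are fixed by $\Gamma$, and
\begin{equation}\label{eq:I-K}
 I(A(f))=U(Kf),\qquad I(U(f))=A(Kf).
\end{equation}
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Off the axis,
$\curl A(\psi)=\rho^{-1}(-\psi_ze_\rho+\psi_\rho e_3)$ in distributions. If
either side is a locally integrable function, its length is
$\rho^{-2}|\nabla_g\psi|_g$. Hence $A(\psi)$ has finite energy exactly when
$\psi\in X$, and then
$\|\curl A(\psi)\|_{L^{3/2}}^{3/2}=4\pi^2\|\nabla_g\psi\|_{3/2}^{3/2}$. For
$\zeta\in\mathcal C_c^\infty(\R^3)$,
\[
 \int_{\R^3}|A(\psi)|A(\psi)\cdot\nabla\zeta\dd x
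 =\int_{\Hh^2}|\psi|\psi\int_0^{2\pi}\partial_\theta\zeta\dd\theta\dd V_g=0 .
\]
So $\Gamma(A(\psi))=A(\psi)$ by \eqref{eq:gauge}, and \eqref{eq:isometry}
gives the formula for $Q$.

(ii) We have $U(Kf)=J_f(t)\nabla\omega$. By \eqref{eq:K-basic} and
\eqref{eq:frame}, away from $\Sigma$,
\begin{align*}
 \curl U(Kf)&=J_f'\,\nabla t\times\nabla\omega
   =\frac{f(t)^2}{\rho^2}\,e_\theta,\\
 \curl A(Kf)&=(Kf)'\,\nabla t\times\nabla\theta
   =\frac{f(\hat t\,)^2}{\rho^2\sinh^2t}\,e_\omega .
\end{align*}
This is \eqref{eq:curls}. Curls are divergence-free, so $\Gamma$ fixes $A(f)$
and $U(f)$ by \eqref{eq:gauge}. The same applies with $Kf$ in place of $f$,
and \eqref{eq:I-K} follows from \eqref{eq:I}.
\end{proof}

\section{Proof of Theorem~\texorpdfstring{\ref{thm:main}}{1.1}}
\label{sec:proof}

\subsection{Sharp constants and classification}

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(a)} and \textup{(b)}]
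We saw in Section~\ref{sec:framework} that $S>0$, and $S\le S^{\Tclass}$ by
definition. Lemma~\ref{lem:descent} gives both
$S^{\Sclass}\le S^{\Tclass}$ and $S^{\Tclass}\le S^{\Sclass}$. By
Propositions~\ref{prop:sharp} and~\ref{prop:reduction}(i) and by
\eqref{eq:Lambda},
\[
 S^{\Tclass}=2\pi\kappa^{-3/2}=\sqrt{2\pi}\,\Lambda_{\Hh^2},
\]
and the toroidal extremals are exactly the fields $cT_{\lambda,z_0}A_*$ with
$c\ne0$.

Take $f=\psi_*=K\psi_*$ in \eqref{eq:curls}. The second identity shows that
$U_*=\Dual(A_*)=U(\psi_*)$, and the two identities become
\[
 \curl U_*=|A_*|A_*,\qquad \curl A_*=|U_*|U_* .
\]
Hence $\Dual(U_*)=A_*$, and both fields solve \eqref{eq:PDE}. Since
$U_*=I(A_*)$, Lemma~\ref{lem:descent} shows that $U_*$ is a poloidal
extremal. By the invariances of $Q$, so is every field
$cT_{\lambda,z_0}U_*+w$ in the statement.

Conversely, let $u\in\Sclass$ be an extremal. By Lemma~\ref{lem:descent},
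$I(u)$ is a toroidal extremal, say $I(u)=cT_{\lambda,z_0}A_*$. Therefore
\[
 \Gamma(u)=\Dual(I(u))=c|c|^{-1/2}\,T_{\lambda,z_0}U_* .
\]
The difference $w:=u-\Gamma(u)$ is curl-free, and it is poloidal because both
terms are.
\end{proof}

\subsection{Convergence of the iteration}

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(c)}]
The map $I$ is odd and commutes with $T_{\lambda,z_0}$, so we may assume that
$\psi\ge0$ is radial about $O$. Put $f_n:=\Phi^n(\psi/\|\psi\|_3)$ and
$\beta:=(2\pi)^{-2/3}$. By \eqref{eq:isometry}, $\beta A$ and $\beta U$ are
linear isometries into $L^3(\R^3;\R^3)$. By \eqref{eq:I-K} and
Theorem~\ref{thm:radial}(i),
\[
 v_{2k}=\beta A(f_{2k})\to\beta A(f_*)=\frac{A_*}{\|A_*\|_{L^3}},
 \qquad
 v_{2k+1}=\beta U(f_{2k+1})\to\beta U(f_*)=\frac{U_*}{\|U_*\|_{L^3}}
\]
in $L^3$. By \eqref{eq:curls}, the fields
\[
 \curl A(\Phi f)=\frac{|U(f)|U(f)}{\|Kf\|_3},\qquad
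 \curl U(\Phi f)=\frac{|A(f)|A(f)}{\|Kf\|_3}
\]
depend continuously in $L^{3/2}$ on $f\in\Fset$. Taking
$f=f_{n-1}\to f_*=\Phi f_*$ proves the convergence of the curls. Finally,
$Q(u_n)=\|\curl v_n\|_{L^{3/2}}^{3/2}$ tends to
$Q(A_*)=Q(U_*)=S^{\Tclass}$, and this sequence is nonincreasing by
Lemma~\ref{lem:descent}.
\end{proof}

\begin{remark}[The two extremals are conformally equivalent]
The identity $K\psi_*=\psi_*$ is stronger than the identity
$K^2\psi_*=\psi_*$ contained in \cite{M}. It says that the profile is its own
flux, $J_*(t)=\psi_*(\hat t\,)$. The map
$(t,\omega,\theta)\mapsto(\hat t,\theta,\omega)$ multiplies $g+\dd\theta^2$
by $\sinh^{-2}t$ and pulls the one-form $\psi_*(t)\dd\theta$ back to
$\psi_*(\hat t\,)\dd\omega$. Thus $U_*$ is a conformal image of $A_*$.
\end{remark}

\begin{remark}[Scope]
The argument does not describe the radial solutions of \eqref{eq:H-PDE} with
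infinite energy, nor does it prove symmetry of positive solutions that are
not assumed to be minimizers. These are treated in \cite[Theorem~3.2]{M} and
\cite{DS}, and Theorem~\ref{thm:main} involves neither. The conjecture
$S=S^{\Tclass}$ of \cite[Section~9]{M} is not addressed here.
\end{remark}

\end{document}
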